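# When does a reductive subgroup preserve associated cocharacters?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group in good characteristic $p$. We determine all connected reductive subgroups $H$ for which the cocharacters of $H$ associated to nilpotent elements remain associated in $G$. If $p$ is good for $H$, the condition is that one explicit cocharacter of $H$ has all its weights on $\operatorname{Lie}G$ at most $2p-2$. We also give a necessary and sufficient condition for each individual nilpotent element. The main tool is a $p$-adic expansion of associated cocharacters.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Throughout, $G$ and $H$ are connected reductive $k$-groups with Lie algebras $\mathfrak g$ and $\mathfrak h$. We write $\mathcal DG$ for the derived group and $Y(G)$ for the set of cocharacters. For $\lambda\in Y(G)$, the weight spaces of $\lambda$ are $\mathfrak g(i,\lambda)$, and $\operatorname{ht}_G(\lambda)$ is the largest weight of $\lambda$ on $\mathfrak g$. Commuting cocharacters are written additively.

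A cocharacter $\lambda$ is *associated* to a nilpotent $e\in\mathfrak g$ if $e\in\mathfrak g(2,\lambda)$ and $\lambda\in Y(\mathcal DL)$ for some Levi subgroup $L$ such that $e$ is distinguished in $\operatorname{Lie}L$. Let $\Omega_G(e)$ be the set of these cocharacters. For $H\le G$, consider the property

$$
\Omega_H(e)=\Omega_G(e)\cap Y(H)\quad\text{for all nilpotent } e\in\mathfrak h. \tag{$\dagger$}
$$

### Previous results

Jantzen [Ja, 5.12] showed that $(\dagger)$ always holds in characteristic zero and can fail in good characteristic. For $p$ good for $G$, the following is known.

* Fowler and Röhrle [FR] proved $(\dagger)$ for $H=C_G(S)^\circ$, where $S$ is a linearly reductive group of automorphisms, and for regular subgroups $H$. They also proved that the inclusion $\supseteq$ in $(\dagger)$ holds for every $H$.
* Bate [Ba, Cor. 5.7 and §6] extended this to $H=C_G(K)^\circ$ with $K$ any $G$-completely reducible subgroup, assuming $p$ good for $H$. He also reformulated $(\dagger)$ in terms of Kempf's optimal cocharacters.
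* A subgroup of type $A_1$ is optimal if and only if it is good in Seitz's sense, meaning that its weights on $\mathfrak g$ are at most $2p-2$ [Se, Mc2, BBMR]. This theory applies only to elements with $e^{[p]}=0$.
* Thomas [Th] has computed the fusion of nilpotent orbits for reductive maximal subgroups of exceptional groups.

### New results

If $p$ is good for $H$, the variety $\mathcal N_1(\mathfrak h)=\{x\in\mathfrak h: x^{[p]}=0\}$ is irreducible [NPV, §6.3], so it has a dense $H$-orbit. Let $\tau_H$ be a cocharacter associated to an element of that orbit. The orbit is listed in [CLNP]. For $H$ simple with Coxeter number at most $p$, we have $\tau_H=2\rho^\vee$. For $\mathrm{SL}_n$ the orbit has Jordan type $(p,\dots,p,r)$ with $0\le r<p$.

For type $C_2$ and $p=2$, define $\tau_H$ to be the coroot of a short root. Summing over simple factors then defines $\tau_H$ whenever condition (i) below holds.

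**Theorem A.** *Let $p$ be good for $G$, and let $H$ be any connected reductive subgroup of $G$. Then $(\dagger)$ holds if and only if*

*(i) every simple factor of $H$ for which $p$ is bad has type $C_2$, and*

*(ii) $\operatorname{ht}_G(\tau_H)\le 2p-2$.*

Thus $(\dagger)$ can be read off from $p$, the root system of $H$, and the weights of $H$ on $\mathfrak g$. The theorems of Fowler–Röhrle and Bate give families of subgroups satisfying $(\dagger)$. Theorem A describes all of them, and §7 gives examples outside those families.

The proof rests on an analogue of Steinberg's tensor product theorem.

**Theorem B.** *Let $p$ be good for $G$ and let $e\in\mathfrak g$ be nilpotent. Suppose that $\lambda\in\Omega_G(e)$ and $\lambda'\in\Omega_G(e^{[p]})$ commute. Then $x=\lim_{t\to0}\lambda'(t)\cdot e$ exists, $x^{[p]}=0$, and*
$$\lambda-p\lambda'\in\Omega_G(x).$$

By Lemma 1(a) below, any $\lambda_0\in\Omega_G(e)$ extends to a sequence of pairwise commuting cocharacters $\lambda_i\in\Omega_G(e^{[p]^i})$. We call $\delta_i=\lambda_i-p\lambda_{i+1}$ a sequence of *digits* of $\lambda_0$. Then
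$$\lambda_0=\delta_0+p\delta_1+p^2\delta_2+\cdots$$
is a finite sum, and by Theorem B each digit is associated to an element of $\mathcal N_1(\mathfrak g)$.

**Theorem C.** *Let $\varphi:H\to G$ be any homomorphism, with $p$ good for both groups. Let $e\in\mathfrak h$ be nilpotent, and let $\lambda\in\Omega_H(e)$ have digits $\delta_0,\delta_1,\dots$. Then*
$$\varphi\lambda\in\Omega_G(d\varphi(e))\iff \operatorname{ht}_G(\varphi\delta_i)\le 2p-2\ \text{ for all } i.$$

When $e^{[p]}=0$, Theorem B is trivial and Theorem C is essentially the result on $A_1$ subgroups quoted above. What is new is the treatment of all nilpotent elements, with no lower bound on $p$ beyond goodness, and the resulting classification in Theorem A. As in [Pr, Mc1, Ba], Kempf–Rousseau optimality is a basic tool.

## 2. Preliminaries

For commuting $\lambda,\mu\in Y(G)$, put
$$
(\lambda,\mu)=\sum_{i,j}ij\,\dim\big(\mathfrak g(i,\lambda)\cap\mathfrak g(j,\mu)\big),\qquad \|\lambda\|^2=(\lambda,\lambda).
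$$
On the cocharacters of a maximal torus this is the Weyl-invariant form $\sum_\alpha\langle\alpha,\lambda\rangle\langle\alpha,\mu\rangle$, summed over the roots. It is positive definite on those taking values in $\mathcal DG$. We write $P_\lambda$ for the parabolic subgroup with Lie algebra $\mathfrak g(\ge0,\lambda)$, and $\pi:G_{sc}\to G$ for the simply connected cover of $\mathcal DG$.

We use the following known facts. The first holds for every $p$.

**(F1)** [Ja, 2.7, 5.3, 5.6] The set $\Omega_G(e)$ is empty or a single $C_G(e)$-orbit. In a direct product it is computed factor by factor. The map $d\pi$ is a bijection on nilpotent elements, and $\pi\,\Omega_{G_{sc}}(x)\subseteq\Omega_G(d\pi(x))$, with equality if the left side is nonempty.

For the rest of §§2–5, $p$ is good for all groups considered. Call a group *standard* if it is a product of general linear groups and simply connected simple groups not of type $A$. Let $e\in\mathfrak g$ be nilpotent.

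**(F2)** [Pr; Mc1, Prop. 18, Thm. 21] The set $\Omega_G(e)$ is nonempty, and its members are optimal for $e$. In particular, for $\lambda\in\Omega_G(e)$ we have $C_G(e)\le P_\lambda$, and $\|\lambda\|\le\|\gamma\|$ for every $\gamma\in Y(\mathcal DG)$ with $e\in\mathfrak g(\ge2,\gamma)$.

**(F3)** [Mc1, Prop. 16] For $\lambda\in\Omega_G(e)$, the group $C_G(e)\cap C_G(\lambda)$ is reductive. If $S$ is any maximal torus of it and $L=C_G(S)$, then $e$ is distinguished in $\operatorname{Lie}L$ and $\lambda\in Y(\mathcal DL)$.

**(F4)** [Pr, Thm. 2.3; Ja, 5.8] If $G$ is standard and $\lambda\in\Omega_G(e)$, then $\operatorname{ad}e:\mathfrak g(i,\lambda)\to\mathfrak g(i+2,\lambda)$ is injective for $i\le-1$ and surjective for $i\ge-1$.

**(F5)** [Pr, §2] Identify the cocharacters of a maximal torus of $G$ with those of a maximal torus of the complex group with the same root datum. Then every associated cocharacter $\lambda$ comes from a complex $\mathfrak{sl}_2$-triple. In particular, $\lambda$ is conjugate to $-\lambda$.

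The map $\lambda\mapsto\pi\lambda$ is injective and preserves heights and inner products. Two cocharacters commute if and only if their images do. Also $d\pi$ commutes with $[p]$. So (F1) lets us pass between $G$, $G_{sc}$, and the standard group obtained from $G_{sc}$ by replacing each factor $\mathrm{SL}_n$ by $\mathrm{GL}_n$. Every homomorphism $H\to G$ lifts to a homomorphism $H_{sc}\to G_{sc}$ [BT, 2.24].

**Lemma 1.** *Let $e\in\mathfrak g$ be nilpotent and $\lambda\in\Omega_G(e)$.*

*(a) A torus stabilizing $ke$ commutes with some member of $\Omega_G(e)$.*

*(b) If $\nu\in Y(G)$ commutes with $\lambda$ and fixes $e$, then $(\lambda,\nu)=0$. More generally, $(\varphi\lambda,\varphi\nu)=0$ for every homomorphism $\varphi:G\to G'$ to a reductive group.*

*(c) $d\lambda(1)\in[e,\mathfrak g]$.*

*(d) If $e^{[p]}=0$, then $\operatorname{ht}_G(\lambda)\le2p-2$.*

*Proof.* (a) The stabilizer of $ke$ is $N=C_G(e)\lambda(k^*)$. By conjugacy of maximal tori in $N$, some $C_G(e)$-conjugate of $\lambda$ lies in a maximal torus of $N$ containing the given torus.

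(b) Apply (F3) with $S\supseteq\nu(k^*)$. The group $L$ preserves each weight space of $\varphi\nu$ on $\operatorname{Lie}G'$. Since $\lambda\in Y(\mathcal DL)$, it acts on each of them with determinant $1$. This gives the claim.

(c) Passing to a Levi subgroup and using (F1), we may assume that $G$ is simple and simply connected and that $e$ is distinguished. If $G=\mathrm{SL}_n$, then $e$ is regular, and we reduce the usual integral $\mathfrak{sl}_2$-triple modulo $p$.

Otherwise $G$ is standard. By (F3), the stabilizer of $e$ in $C_G(\lambda)$ is finite. Hence $\dim\mathfrak g(0,\lambda)\le\dim\mathfrak g(2,\lambda)=\dim\mathfrak g(-2,\lambda)$. Now (F4) gives $[e,\mathfrak g(-2,\lambda)]=\mathfrak g(0,\lambda)$.

(d) We may assume $G$ standard. For $j\ge2p-1$, (F4) gives $\mathfrak g(j,\lambda)=(\operatorname{ad}e)^p\mathfrak g(j-2p,\lambda)=0$. ∎

## 3. Proof of Theorem B

**Lemma 2.** *Let $G$ be standard, $x\in\mathcal N_1(\mathfrak g)$ and $\mu\in\Omega_G(x)$. Then*
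$$\ker(\operatorname{ad}x)^{p-1}\subseteq[x,\mathfrak g]+\mathfrak g(\ge2-p,\mu).$$

*Proof.* Decompose $\mathfrak g$ into Jordan blocks for $\operatorname{ad}x$ spanned by $\mu$-weight vectors. A block has size $m\le p$ and weights $a,a+2,\dots,a+2m-2$ for some $a$. If $m=p$, the kernel of $(\operatorname{ad}x)^{p-1}$ on the block is the image of $\operatorname{ad}x$.

Suppose $m<p$. The projection $q$ onto the block commutes with $\operatorname{ad}x$. By Lemma 1(c), $d\mu(1)=[x,f]$ for some $f$. So in $k$ we have
$$m(a+m-1)=\operatorname{tr}\big(q\circ[\operatorname{ad}x,\operatorname{ad}f]\big)=0.$$
Thus $p$ divides $a+m-1$. By (F4), $a\le0\le a+2m-2$, so $|a+m-1|\le m-1<p$. Hence $a=1-m\ge2-p$, and the block lies in $\mathfrak g(\ge2-p,\mu)$. ∎

*Proof of Theorem B.* We may assume that $G$ is standard. Since $e$ commutes with $e^{[p]}$, (F4) gives
$$e=e_0+e_1+e_2+\cdots,\qquad e_i\in\mathfrak g(i,\lambda')\cap\mathfrak g(2,\lambda).$$
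So the limit exists and $x=e_0$.

Compute $e^p$ in a faithful representation. Its components of $\lambda'$-weights $0$ and $1$ are $x^p$ and $\sum_jx^je_1x^{p-1-j}=(\operatorname{ad}x)^{p-1}e_1$. Since $e^{[p]}\in\mathfrak g(2,\lambda')$, we obtain
$$x^{[p]}=0,\qquad(\operatorname{ad}x)^{p-1}e_1=0. \tag{1}$$

By Lemma 1(a), choose $\mu\in\Omega_G(x)$ commuting with $\lambda$ and $\lambda'$. Put
$$\gamma=\mu+p\lambda',\qquad\nu=\lambda-\gamma.$$
Both lie in $Y(\mathcal DG)$. We must show that $\nu=0$.

The cocharacters $\lambda'$ and $\nu$ fix $x$, and $\lambda-p\lambda'=\mu+\nu$ fixes $e^{[p]}$. Lemma 1(b) gives $(\mu,\lambda')=(\mu,\nu)=(\lambda',\mu+\nu)=0$. So $\mu$, $\lambda'$ and $\nu$ are pairwise orthogonal, and
$$\|\lambda\|^2=\|\gamma\|^2+\|\nu\|^2. \tag{2}$$

By (1) and Lemma 2, $e_1=[x,y]+z$ with $z\in\mathfrak g(\ge2-p,\mu)$. Taking components of $\lambda'$-weight $1$, we may assume $y,z\in\mathfrak g(1,\lambda')$. Write $y=\sum c_\alpha e_\alpha$ in root vectors for a maximal torus containing $\lambda'(k^*)$. Let $u=\prod u_\alpha(c_\alpha)$ be the corresponding product of root elements, in any order. Then
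$$u\cdot e\equiv x+[y,x]+e_1=x+z\pmod{\mathfrak g(\ge2,\lambda')}.$$

We have $x\in\mathfrak g(2,\gamma)$ and $z\in\mathfrak g(\ge2,\gamma)$. By Lemma 1(d), all weights of $\mu$ on $\mathfrak g$ are at least $2-2p$, so $\mathfrak g(\ge2,\lambda')\subseteq\mathfrak g(\ge2,\gamma)$. Therefore $u\cdot e\in\mathfrak g(\ge2,\gamma)$. By (F2), $\|\lambda\|\le\|\gamma\|$, and (2) forces $\nu=0$. ∎

## 4. Proof of Theorem C

The next inequality is a form of the classical description of the Voronoi cell of a root lattice.

**Lemma 3.** *Let $T$ be a maximal torus of $G$, let $\delta\in Y(T)$, and let $\xi$ lie in the coroot lattice. Then $2(\delta,\xi)\le\operatorname{ht}_G(\delta)\,\|\xi\|^2$.*

*Proof.* Write $\xi=\sum\beta_i^\vee$ using as few coroots as possible. If two coroots have negative inner product, their sum is a coroot or zero. So all $(\beta_i^\vee,\beta_j^\vee)\ge0$, and
$$2(\delta,\xi)=\sum_i\langle\beta_i,\delta\rangle\|\beta_i^\vee\|^2\le\operatorname{ht}_G(\delta)\sum_i\|\beta_i^\vee\|^2\le\operatorname{ht}_G(\delta)\|\xi\|^2.\qquad∎$$

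We need a Lie algebra version of the fact that good $A_1$ subgroups are optimal.

**Proposition 4.** *Let $G$ be semisimple and simply connected. Suppose that $\lambda\in Y(G)$ and $e\in\mathfrak g(2,\lambda)$ satisfy $d\lambda(1)\in[e,\mathfrak g]$ and $\operatorname{ht}_G(\lambda)<2p$. Then $\lambda\in\Omega_G(e)$.*

*Proof.* Choose $\mu\in\Omega_G(e)$ commuting with $\lambda$. Then $\nu=\lambda-\mu$ fixes $e$. Apply (F3) to $\mu$, with $S\supseteq\nu(k^*)$ and $L=C_G(S)$. Let $T$ be a maximal torus of $L$ containing $\mu(k^*)$, and let $Q$ be the coroot lattice of $L$. Since $G$ is simply connected, $Y(T)$ is the coroot lattice of $G$, and $\mu\in Y(T)\cap\mathbb Q\,Q=Q$. The roots of $L$ vanish on $\nu$, so $\nu$ is orthogonal to $Q$.

Write $d\lambda(1)=[e,f]$. Replacing $f$ by its $S$-fixed component, we may assume $f\in\operatorname{Lie}L$. Hence $d\lambda(1)\in\operatorname{Lie}T=Y(T)\otimes k$ lies in the span of the coroots of $L$. This means that
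$$\lambda=\eta+p\xi\quad\text{for some }\eta\in Q,\ \xi\in Y(T).$$
Then $\xi=\omega+\nu/p$, where $\omega=(\mu-\eta)/p\in\frac1pQ$. The roots of $L$ take the same values on $\omega$ as on $\xi$, so $\omega$ is a coweight of the root system of $L$.

Choose positive roots for $L$ so that $\mu$ is dominant. We may change $\eta$ by any element of $pQ$, and so change $\omega$ by any element of $Q$. Thus we may assume that the component $\omega_j$ of $\omega$ in each simple factor of $L$ is zero or a minuscule fundamental coweight.

If $\omega_j\ne0$, it has order $p$ modulo the coroot lattice. As $p$ is good, the factor has type $A_{n-1}$ with $p\mid n$. The component of $e$ in this factor is distinguished, hence regular, so the component of $\mu$ is $\mu_j=2\rho^\vee$. If $\omega_j$ is the $i$-th fundamental coweight, then up to a common positive factor
$$(\mu_j,\omega_j)=i(n-i),\qquad\|\omega_j\|^2=i(n-i)/n.$$
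Since $n\ge p$, it follows that $(\mu,\omega)\ge p\|\omega\|^2$. Therefore
$$(\lambda,\xi)=(\mu,\omega)+\|\nu\|^2/p\ \ge\ p\|\omega\|^2+p\|\nu/p\|^2=p\|\xi\|^2.$$
By Lemma 3 and the bound on the height, $\xi=0$. Since $\omega$ and $\nu$ are orthogonal, $\nu=0$. ∎

*Proof of Theorem C.* We may assume that $H$ and $G$ are semisimple and simply connected. Let $\lambda'\in\Omega_H(e^{[p]})$ be the second term of the sequence defining the digits. Put
$$E=d\varphi(e),\qquad a=\varphi\lambda,\qquad a'=\varphi\lambda',\qquad c=\varphi\delta_0=a-pa'.$$
Since $\delta_0$ fixes $e^{[p]}$, Lemma 1(b) gives $(c,a')=0$.

The theorem is trivial for $e=0$, and $\lambda'$ has digits $\delta_1,\delta_2,\dots$. By induction on the least $r$ with $e^{[p]^r}=0$, it suffices to prove
$$a\in\Omega_G(E)\iff a'\in\Omega_G(E^{[p]})\ \text{ and }\ \operatorname{ht}_G(c)\le2p-2. \tag{3}$$

Suppose $a\in\Omega_G(E)$. Choose $b'\in\Omega_G(E^{[p]})$ commuting with $a$ and $a'$. Put $\xi=a'-b'$ and $c^*=a-pb'=c+p\xi$. By Theorem B and Lemma 1(d), $\operatorname{ht}_G(c^*)\le2p-2$. Since $c$ fixes $E^{[p]}$, we have $(c,b')=0$, and so $(c,\xi)=0$. Lemma 3 now gives
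$$p\|\xi\|^2=(c^*,\xi)\le(p-1)\|\xi\|^2.$$
Thus $\xi=0$, so $a'=b'$ and $c=c^*$. This proves the right side of (3).

Conversely, assume the right side of (3). Let $x=\lim_{t\to0}\lambda'(t)\cdot e$ and $X=d\varphi(x)=\lim_{t\to0}a'(t)\cdot E$. By Theorem B, $\delta_0\in\Omega_H(x)$. So $X\in\mathfrak g(2,c)$, and $dc(1)\in[X,\mathfrak g]$ by Lemma 1(c) for $H$. Proposition 4 gives $c\in\Omega_G(X)$.

Choose $b\in\Omega_G(E)$ commuting with $a$, and $b'\in\Omega_G(E^{[p]})$ commuting with $b$. Then $b'=g\cdot a'$ for some $g\in C_G(E^{[p]})\le P_{a'}$. Hence
$$\lim_{t\to0}b'(t)\cdot E=g\Big(\lim_{t\to0}a'(t)g^{-1}a'(t)^{-1}\Big)\cdot X$$
is conjugate to $X$. By Theorem B for $G$, the cocharacter $b-pb'$ is associated to this limit, so it is conjugate to $c$. It is orthogonal to $b'$ by Lemma 1(b). Therefore
$$\|b\|^2=\|b-pb'\|^2+p^2\|b'\|^2=\|c\|^2+p^2\|a'\|^2=\|a\|^2.$$
On the other hand, $a-b$ fixes $E$, so $\|a\|^2=\|b\|^2+\|a-b\|^2$. Thus $a=b\in\Omega_G(E)$. ∎

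## 5. Proof of Theorem A when $p$ is good for $H$

For a cocharacter $\lambda$, let $\lambda^+$ denote its dominant conjugate in a fixed maximal torus.

**Lemma 5.** *Let $H$ be semisimple and simply connected. Let $y\in\mathfrak h$ be nilpotent, $x\in\overline{H\cdot y}$, $\lambda\in\Omega_H(x)$ and $\tau\in\Omega_H(y)$. On any finite-dimensional $H$-module, the largest weight of $\lambda$ is at most the largest weight of $\tau$.*

*Proof.* The set of weights of a module is Weyl-invariant. So it suffices to prove $\langle\chi,\lambda^+\rangle\le\langle\chi,\tau^+\rangle$ for all dominant $\chi$. For this we may replace $H$ by the corresponding standard group.

The set $H\cdot\mathfrak h(\ge2,\tau)$ is closed because $H/P_\tau$ is complete. So after conjugation $x\in\mathfrak h(\ge2,\tau)$. Choose a maximal torus $T$ of $H$ in $P_\lambda\cap P_\tau$. Conjugating $\tau$ by $R_u(P_\tau)$, which preserves $\mathfrak h(\ge2,\tau)$, we may assume $\tau\in Y(T)$.

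Choose $u\in R_u(P_\lambda)$ with $u\cdot\lambda\in Y(T)$. Since $u^{-1}\cdot x\in x+\mathfrak h(\ge3,\lambda)$, the element $u\cdot x$ is the component of $x$ of weight $2$ for $u\cdot\lambda$. It therefore lies in the $T$-stable space $\mathfrak h(\ge2,\tau)$. Replacing $(x,\lambda)$ by $(u\cdot x,u\cdot\lambda)$, we have $\lambda,\tau\in Y(T)$ and
$$x\in U:=\mathfrak h(2,\lambda)\cap\mathfrak h(\ge2,\tau).$$

The space $U$ is a sum of root spaces. For $X\in U$, surjectivity of $\operatorname{ad}X:\mathfrak h(0,\lambda)\to\mathfrak h(2,\lambda)$ is the nonvanishing of some minor. In a Chevalley basis these minors are integer polynomials in the coordinates of $X$. By (F4) one of them is nonzero at $x$. So it is nonzero at some $X$ in the corresponding complex space $U_{\mathbb C}$.

This $X$ lies in the open $C_{H_{\mathbb C}}(\lambda)$-orbit on $\mathfrak h_{\mathbb C}(2,\lambda)$. By (F5) there is a complex $\mathfrak{sl}_2$-triple with semisimple element $d\lambda(1)$, and its nilpositive element also lies in that orbit. So $X$ belongs to such a triple.

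Consider the irreducible complex module of highest weight $\chi$. Put $m=\langle\chi,\lambda^+\rangle$ and $M=\langle\chi,\tau^+\rangle$. By $\mathfrak{sl}_2$-theory, $X^m\ne0$ on this module. But $X$ raises $\tau$-weights by at least $2$, and these weights lie in $[-M,M]$ by (F5). Hence $m\le M$. ∎

Call a homomorphism $\varphi:H\to G$ *compatible* if $\varphi\,\Omega_H(e)\subseteq\Omega_G(d\varphi(e))$ for all nilpotent $e\in\mathfrak h$. This definition makes sense for every $p$.

**Theorem 6.** *If $p$ is good for $H$ and $G$, then $\varphi:H\to G$ is compatible if and only if $\operatorname{ht}_G(\varphi\tau_H)\le2p-2$.*

*Proof.* Necessity follows from Lemma 1(d). For sufficiency, we may assume that $H$ is semisimple and simply connected. By Theorem B, every digit $\delta$ of an associated cocharacter of $H$ is associated to an element of $\mathcal N_1(\mathfrak h)$. Lemma 5, applied to the $H$-module $\mathfrak g$, gives $\operatorname{ht}_G(\varphi\delta)\le\operatorname{ht}_G(\varphi\tau_H)\le2p-2$. Now apply Theorem C. ∎

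When $p$ is good for $G$, the inclusion $\Omega_G(e)\cap Y(H)\subseteq\Omega_H(e)$ holds for every connected reductive $H\le G$ [FR, §3.2]. So $(\dagger)$ is equivalent to compatibility of the inclusion $H\hookrightarrow G$. Theorem 6 therefore proves Theorem A when $p$ is good for $H$.

## 6. Proof of Theorem A when $p$ is bad for $H$

Here $p$ is good for $G$ and bad for $H$.

Composites of compatible maps are compatible. By the definition and (F1), so are simply connected covers, inclusions of derived groups of Levi subgroups, and projections onto direct factors. The natural representations of classical groups are compatible in good characteristic [Ja, 5.4; FR, §3.2]. If $H\hookrightarrow G$ is compatible, then so is its lift $H_{sc}\to G_{sc}$, by (F1).

For $e\in\mathfrak{gl}(V)(2,\lambda)$, we have $\lambda\in\Omega_{\mathrm{GL}(V)}(e)$ exactly when the weights of each homogeneous Jordan block are symmetric about $0$. Equivalently,
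$$e^i:V(-i,\lambda)\to V(i,\lambda)\ \text{ is bijective for all } i\ge0. \tag{HL}$$
For an $H$-module $V$ and $(e,\lambda)$ coming from $H$, condition (HL) on all composition factors implies (HL) on $V$. The converse holds if $\lambda$ is $H$-conjugate to $-\lambda$. Indeed, on a submodule the maps in (HL) are then injections between spaces of equal dimension.

### Necessity of (i)

Suppose that $(\dagger)$ holds and (i) fails. Then $H$ has a Levi subgroup whose derived group $K$ appears, with the given $p$, in the table below.

Some simple factor of $G_{sc}$ receives a nontrivial map from $K_{sc}$. This factor is classical. For $p\le3$ this is because $p$ is good for it. For $p=5$ it is because the factor has dimension at least $248$ and is not $E_8$. We obtain a nontrivial compatible representation $K_{sc}\to\mathrm{GL}(V)$. Let $\chi\ne0$ be the highest weight of a composition factor.

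Let $y$ be regular nilpotent in the Levi subalgebra of $\operatorname{Lie}K_{sc}$ given by the set $J$ of simple roots in the table, in Bourbaki's numbering. Let $\sigma$ be the sum of the positive coroots of that Levi subalgebra. Then $\sigma$ is associated to $y$. The last column lists the coefficients of $\sigma^+$ in the simple coroots.

| $p$ | $K$ | $J$ | $\sigma^+$ |
|---|---|---|---|
| 2 | $B_3$ | 1, 3 | (2, 3, 2) |
| 2 | $C_3$ | 1, 3 | (1, 2, 3) |
| 2 | $D_4$ | 1, 3, 4 | (2, 3, 2, 2) |
| 2, 3 | $G_2$ | 1 | (2, 3) |
| 3 | $F_4$ | 3, 4 | (4, 8, 6, 4) |
| 3 | $E_6$ | 1, 3, 5, 6 | (4, 4, 6, 8, 6, 4) |
| 5 | $E_8$ | 5, 6, 7, 8 | (12, 16, 22, 32, 26, 20, 14, 8) |

Every component of $J$ has type $A_{p-1}$, so $y^{[p]}=0$. Then (HL) forces $\langle\chi,\sigma^+\rangle\le p-1$. The table leaves only $(K,p)=(C_3,2)$ and $(G_2,3)$, with $\chi$ the first fundamental weight $\varpi_1$.

In both cases $-1$ lies in the Weyl group. To reach a contradiction, it therefore suffices to find a distinguished $e$, of weight $2$ for some cocharacter $\lambda$, such that (HL) fails on $L(\varpi_1)$.

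*The case $\mathrm{Sp}_6$, $p=2$.* Take $e=e_{\varepsilon_1-\varepsilon_2}+e_{\varepsilon_2-\varepsilon_3}+e_{-2\varepsilon_3}$ and $\lambda=(3,1,-1)$. On a symplectic basis $v_{\pm i}$ of the natural module, $e$ acts by
$$v_{-1}\mapsto v_{-2}\mapsto v_{-3}\mapsto0,\qquad v_3\mapsto v_2+v_{-3}\mapsto v_1\mapsto0.$$
So $e^3=0$, although $3$ is a weight of $\lambda$. Thus (HL) fails.

Suppose a nontrivial cocharacter fixed $e$. Since $e$ has only two Jordan blocks, its weight spaces would split the module into two $e$-stable totally isotropic subspaces. Writing $v=v_++v_-$ accordingly, we would get $\langle ev,v\rangle=2\langle ev_+,v_-\rangle=0$ for all $v$. But $\langle ev_3,v_3\rangle\ne0$. So $e$ is distinguished.

*The case $G_2$, $p=3$.* Let $\alpha$ and $\beta$ be the short and long simple roots. Take $e=e_{2\alpha+\beta}+e_{3\alpha+2\beta}$, and define $\lambda$ by $\langle\alpha,\lambda\rangle=2$ and $\langle\beta,\lambda\rangle=-2$. The weights of the seven-dimensional module $L(\varpi_1)$ are $0$ and the short roots. A vector of weight $-\alpha$ has $\lambda$-weight $-2$. It is killed by $e^2$, because none of $3\alpha+2\beta$, $4\alpha+3\beta$, $5\alpha+4\beta$ is a weight. Thus (HL) fails.

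If $e$ were not distinguished, it would be conjugate to a root vector. The short root vectors lie in a $G_2$-stable ideal containing no long root space, and $e$ is not in that ideal. Long root vectors have square zero on $L(\varpi_1)$, whereas $e^2$ has the nonzero weight component $e_{2\alpha+\beta}^2$. So $e$ is distinguished.

This proves that $(\dagger)$ implies (i).

### Factors of type $C_2$

It remains to show that $(\dagger)$ is equivalent to (ii) when (i) holds and $p=2$. Now $H_{sc}$ is a product of groups $\mathrm{SL}_n$ and $\mathrm{Sp}_4$, and $G_{sc}=\prod\mathrm{SL}(V_j)$. The cocharacter $\tau_H$ is associated to a regular nilpotent element $y$ of a Levi subalgebra of type $A_1\times\dots\times A_1$. Since $y^{[2]}=0$, Lemma 1(d) for $G$ shows that $(\dagger)$ implies (ii).

For the converse, recall that $\mathfrak{sp}_4$ has five nilpotent orbits in characteristic $2$ [He]. They are represented by
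$$0,\qquad e_{2\varepsilon_2},\qquad e_{\varepsilon_1-\varepsilon_2},\qquad e_{2\varepsilon_1}+e_{2\varepsilon_2},\qquad e_{\varepsilon_1-\varepsilon_2}+e_{2\varepsilon_2}.$$
Only the first three orbits meet proper Levi subalgebras. So these elements have associated cocharacters $(0,0)$, $(0,1)$, $(1,-1)$, $(1,1)$ and $(3,1)$, respectively. Each pair satisfies (HL) on the natural module. In particular, every nilpotent element of $\operatorname{Lie}H_{sc}$ has an associated cocharacter.

Assume (ii). Since $\tau_H$ is conjugate to $-\tau_H$, its weights on each $V_j$ lie in $\{-1,0,1\}$. So the highest weight $\chi$ of a nontrivial composition factor satisfies $\langle\chi,\tau_H^+\rangle=1$. Each simple factor of $H_{sc}$ acting nontrivially contributes at least $1$ to this number, so exactly one factor acts nontrivially.

If that factor is $\mathrm{SL}_n$, then (HL) holds for all associated pairs $(e,\lambda)$ by Theorem 6. If it is $\mathrm{Sp}_4$, then $\langle a\varpi_1+b\varpi_2,\tau_H^+\rangle=a+2b$. So the composition factor is the natural module, and (HL) again holds.

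Hence (HL) holds on each $V_j$, and $H_{sc}\to G_{sc}$ is compatible. By (F1), so is $H\hookrightarrow G$. This completes the proof of Theorem A. ∎

## 7. Consequences and examples

Taking $G=\mathrm{GL}(V)$ in Theorems C and 6, and using (F5), gives the following.

**Corollary 7.** *Let $p$ be good for $H$ and let $V$ be a finite-dimensional $H$-module. For $\lambda\in\Omega_H(e)$, condition (HL) holds on $V$ if and only if every digit of $\lambda$ has all its weights on $V$ less than $p$. It holds for all nilpotent $e$ if and only if $\langle\chi,\tau_H^+\rangle<p$ for the highest weight $\chi$ of every composition factor of $V$.*

**Representations of $G_2$ for $p=5$.** The dense orbit in $\mathcal N_1$ is $G_2(a_1)$, and $\langle a\varpi_1+b\varpi_2,\tau_H^+\rangle=2a+4b$. So $G_2\le\mathrm{GL}(V)$ satisfies $(\dagger)$ exactly when all composition factors of $V$ have highest weights in $\{0,\varpi_1,\varpi_2,2\varpi_1\}$. This includes the regular nilpotent elements, which have $e^{[p]}\neq0$.

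**The subgroup $G_2C_3<E_7$, $p\ge5$.** This subgroup is maximal connected of rank $5$, so it is not covered by the centralizer theorems of [FR, Ba]. The character of $\mathfrak g/\mathfrak h$ is that of $L(\varpi_1)\otimes L(\varpi_2)$ [LS, Table 10.1]. For $p\ge7$ we have $\tau_H=2\rho^\vee$ and $\operatorname{ht}_G(\tau_H)=6+8=14$. For $p=5$, the cocharacter $\tau_H$ comes from $G_2(a_1)$ and the Jordan type $(4,2)$, and its height is $6$. Hence $(\dagger)$ holds for $p=5$, fails for $p=7$, and holds for $p\ge11$. This is consistent with the fusion in [Th, Table 5.17].

**The maximal $G_2<F_4$ for $p=7$.** Here $\mathfrak g$ has a composition factor $L(\varpi_1+\varpi_2)$ [LS, Table 10.1], on which $\tau_H=2\rho^\vee$ has the weight $16>12$. So $(\dagger)$ fails, contrary to the last example of [FR]. The orbit fusion used in that example was corrected in [Th, §4].

**Monomial complete intersections.** Take $H=\prod\mathrm{SL}_{n_j}$, with $e$ regular and $V$ the tensor product of the natural modules. Then (HL) says that $\sum x_j$ is a strong Lefschetz element of $k[x_1,\dots,x_m]/(x_1^{n_1},\dots,x_m^{n_m})$.

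For a Jordan block of size $n\ge p$ with residue $r\in\{0,\dots,p-1\}$ modulo $p$, the element $x$ of Theorem B has blocks of sizes $r$ and $p-r$. Put $w(n)=\max(r,p-r)-1$ in this case, $w(n)=n-1$ for $1\le n<p$, and $w(0)=0$. Corollary 7 gives the criterion
$$\sum_j\max\big\{w(\lfloor n_j/p^i\rfloor),\,w(\lceil n_j/p^i\rceil)\big\}<p\quad\text{for all } i\ge0.$$
This special case was previously classified by other methods [LN, Ni].
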